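\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kk}{\kappa_{kin}}
\newcommand{\ko}{\kappa_{kin}^{odd}}
\newcommand{\ke}{\kappa_{eq}}

\begin{document}

\title{On the Largest Possible Discrepancy Between the Nonlinear Response
of a Mesoscopic Ring and Its Equilibrium Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kravtsov and Yudson showed that the direct current rectified by a mesoscopic
ring is not given by the coefficient that enters the Fock part of the
equilibrium persistent current. We find how far apart the two can be. For
independent electrons in any ring coupled to reservoirs, at any disorder,
frequency and temperature, the flux-odd rectified current differs from the
equilibrium formula by at most $\sqrt{2g}$ electron charges per absorbed
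photon. Here $g$ is the linear DC conductance, in units of $e^2/h$, at the
energies involved. The bound is attained. It cannot be replaced by an
identity: arrays of exactly solvable rings with no Fock current at all
approximate any prescribed flux-odd rectified current in a finite frequency
window. For the disorder-averaged diffusive ring we give the differential
relation that does connect the two coefficients.
\end{abstract}

\maketitle

In a transparent medium the mean force exerted by an AC field is a derivative
of the linear susceptibility with respect to a static parameter \cite{P}. The
same derivative, integrated with the spectrum of equilibrium field
fluctuations, gives the exchange correction to thermodynamic quantities such as
the persistent current in a metal ring \cite{AE,KV}. This connection would be
useful in both directions, for predicting rectification from linear response
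and for learning about interactions from rectification. However, conductors
absorb, and Kravtsov and Yudson \cite{KY97} showed that for them the connection
breaks down.

In this Letter we determine {\it how large} the breakdown can be in an
arbitrary ring, and whether any other general formula can take the place of
the one that fails.

The physical picture is simple. An absorbed photon leaves behind an electron
and a hole, and each winds around the ring before it escapes into a reservoir.
The charge so transferred is missing from the equilibrium formula. But the Kubo
conductance measures the sum of squares of the same winding numbers. Linear
response therefore {\it limits} the discrepancy, although it does not
{\it fix} it.

We set $\hbar=e=1$ and consider independent electrons with a finite
tight-binding Hamiltonian $H(\phi,u)$. Here $\phi$ is the static
Aharonov-Bohm phase and $u(t)=2u_0\cos\omega t$, $\omega>0$, is the drive. The
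number of sites, the range of hopping and the disorder are arbitrary. At $u=0$
we write
\begin{equation}
J=-\partial_\phi H,\qquad V=\partial_u H,\qquad W=\partial_u^2H ,
\end{equation}
so that $J$ is the circulating current. A prime will denote $\partial_\phi$. The
two drives of interest are an AC flux, $H(\phi+u)$, for which $V=-J$, and a
scalar potential, $H(\phi)+uV$, for example with $V=\cos qx$.

The ring is coupled to wide-band reservoirs with a common Fermi function
$f(\epsilon)$, of chemical potential $\mu$ and temperature $T\ge0$. The
coupling is a constant matrix $\Gamma\ge0$. Its rank $N$ is the number of
channels through which electrons can escape, and the choice
$\Gamma=\gamma\hat1$ gives all levels the width $\gamma$. The retarded Green's
function is
\begin{equation}\label{G}
G(\epsilon)=(\epsilon-H+i\Gamma/2)^{-1}=R-\tfrac i2A,\qquad
A=G\Gamma G^\dagger\ge0,
\end{equation}
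with $R$ and $A$ Hermitian. We make two assumptions. First, no state is
decoupled from the reservoirs, so that $G$ has no real poles. Second, only the
flux breaks time reversal: there is an antiunitary $\Theta$ that commutes with
$\Gamma$ and obeys $\Theta H(\phi,u)\Theta^{-1}=H(-\phi,\pm u)$.

Let $I_{DC}$ be the part of the time-averaged current that is quadratic in
$u_0$. Let $\chi(\omega)$ be the linear response of
$\langle\partial_uH\rangle$ to $u$, which is the retarded continuation of the
Matsubara polarization operator. The kinetic and equilibrium coefficients are
defined by
\begin{equation}\label{def}
I_{DC}=\kk(\omega,\phi)\,u_0^2,\qquad
\ke(\omega,\phi)=-\partial_\phi\chi(\omega).
\end{equation}
An AC flux produces the field $|{\cal E}_\omega|=\omega u_0/L$ in a ring of
circumference $L$. Thus $\sigma=L^2\kappa/\omega^2$ are the two nonlinear
conductances compared in Ref.~\cite{KY97}, normalized so that the two $\kappa$
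agree at $\omega=0$. If the modes $q$ of the intrinsic field fluctuate with
spectral densities $S_q(\omega)$, the Fock current in the Ohmic regime is, apart
from a static term \cite{KY97},
\begin{equation}\label{Fock}
I_F=\sum_q\int_0^\infty\frac{d\omega}{2\pi}\,S_q(\omega)\,\re\ke(q,\omega).
\end{equation}

Kopietz and V\"olker \cite{KV} proposed that
\begin{equation}\label{KV}
\kk=\re\ke .
\end{equation}
Ref.~\cite{KY97} refuted this by comparing the analytic structure of the two
triangle diagrams. In a diffusive ring, above the Thouless energy $E_c$, the
average of $\sigma_{kin}$ falls off as $\omega^{-2}$ \cite{KY93}, whereas that
of $\sigma_{eq}$ is exponentially small. In a reply \cite{KV2}, Kopietz and
V\"olker traced the difference in an isolated ring to a golden-rule term that
grows linearly in time. The role of relaxation was studied in Ref.~\cite{YKK},
and the rectification of a clean band coupled to a wide-band bath was computed
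exactly in Ref.~\cite{MSSS}. The most general statement about Eq.~(\ref{KV})
known to us is that of Watanabe and Daido \cite{WD}. They show that in a closed
system it holds off resonance, provided the static parameter does not change the
occupation numbers. These works do not bound the error when it fails. The bounds
and sum rules of Ref.~\cite{shift} concern the shift current of insulators,
which corresponds to the part of $\kk$ that is even in the flux.

We shall see that $\re\ke$ is odd in the flux. It must therefore be compared with
$\ko(\phi)=\frac12[\kk(\phi)-\kk(-\phi)]$. For an AC flux and a mirror-symmetric
disorder ensemble, as in Refs.~\cite{KY97,KY93}, this is the only part that
survives averaging. Our results involve three quantities, all belonging to
equilibrium or to linear response:
\begin{equation}\label{lin}
j(\epsilon)=\Tr JA,\qquad g(\epsilon)=\tfrac12\Tr JAJA,\qquad
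dw=\frac{d\epsilon}{2\pi}\,(f-f_+)\Tr VA_+VA .
\end{equation}
The subscript $+$ means that the energy is $\epsilon+\omega$. The free-electron
persistent current is $\int fj\,d\epsilon/2\pi$. The function $g(\epsilon)$ is
the DC conductance of the ring in units of $e^2/h$, at $T=0$ and $\mu=\epsilon$.
The positive measure $u_0^2\,dw$ is the rate of photon absorption, resolved in
the initial energy of the electron. We prove the following.

(i) {\it For every ring, drive, flux, frequency and temperature,}
\begin{equation}\label{main}
\left|\ko-\re\ke\right|\le\int dw\;\frac{\sqrt{2g}+\sqrt{2g_+}}{2}.
\end{equation}
In ordinary units, the flux-odd current differs from the prediction of
Eq.~(\ref{KV}) by at most $e\langle\sqrt{2g}\rangle P/\hbar\omega$. Here $P$ is
the absorbed power, and the brackets denote the mean over the initial and final
energies of the absorbing transitions.

(ii) {\it For $N$ escape channels,}
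\begin{equation}\label{mainN}
\left|\ko-\re\ke-\frac1{2N}\int dw\,(j_+-j)\right|\le\int dw\,\frac{r+r_+}2,
\qquad r^2=\Big(1-\frac1N\Big)\Big(2g-\frac{j^2}N\Big).
\end{equation}
{\it For every $N$, both inequalities are attained with $\int dw>0$.} For $N=1$
one has $r=0$, and Eq.~(\ref{mainN}) is an exact replacement for
Eq.~(\ref{KV}).

(iii) {\it There are two rings with the same linear response at all $\omega$,
$\phi$, $\mu$, $T$, and with opposite nonzero $\ko$. Moreover, fix $\mu$, $T$, a
window $0<\omega_1\le\omega\le\omega_2$, and a continuous function
$h(\omega,\phi)$ that is odd and $2\pi$-periodic in $\phi$. For any $\delta>0$
there is a finite array of rings with $\ke\equiv0$ and no Fock current, whose
response to an AC flux obeys $|\kk-h|<\delta$ throughout the window and at all
$\phi$.}

We start from the exact steady-state density matrix for wide-band reservoirs
\cite{JWM},
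\begin{equation}\label{rho}
\rho(t)=\int\frac{d\epsilon}{2\pi}\,f\,\Psi\Gamma\Psi^\dagger,\qquad
\left[\epsilon+i\partial_t-H(\phi,u(t))+i\Gamma/2\right]\Psi_\epsilon(t)=1,
\end{equation}
where $\Psi$ is periodic in $t$. Since $G$ is bounded on the real axis,
iteration converges for small $u_0$. With $G_\pm=G(\epsilon\pm\omega)$, and
omitting second harmonics,
\begin{equation}\label{Psi}
\Psi=G+u_0\sum_\pm e^{\mp i\omega t}G_\pm VG
+u_0^2\Big[GWG+\sum_\pm GVG_\pm VG\Big]+O(u_0^3).
\end{equation}
All the energy integrals below converge absolutely, because
$A=O(\epsilon^{-2})$.

The term of $\Tr\rho\,(V+uW)$ proportional to $u_0e^{-i\omega t}$ gives
\begin{equation}\label{chi}
\chi=\int\frac{d\epsilon}{2\pi}\,f\,
\Tr\left[WA+VG_+VA+VAVG_-^\dagger\right].
\end{equation}
Hence $\int dw=-2\im\chi$, and the absorbed power is $P=\omega u_0^2\int dw$.
For a slow AC flux at $T=0$ this equals $g(\mu)/2\pi$ times the mean square of
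the electromotive force $-\dot u$. This confirms the meaning of $dw$ and $g$.

The current is $\Tr\rho\,(J-uV'-\frac12u^2W'+\dots)$. We insert Eq.~(\ref{Psi})
and average over time, and we differentiate the real part of Eq.~(\ref{chi}).
The results are
\begin{align}
\kk&=\int\frac{d\epsilon}{2\pi}\,f\Big\{-\Tr W'A+2\re\Tr JGWA
+\sum_\pm{\cal K}(\epsilon,\epsilon\pm\omega)\Big\},\label{kin}\\
\re\ke&=\int\frac{d\epsilon}{2\pi}\,f\Big\{-\Tr W'A-\Tr WA'
+\sum_\pm{\cal M}(\epsilon,\epsilon\pm\omega)\Big\}.\label{eq}
\end{align}
With a tilde marking the second energy argument,
\begin{align}
{\cal K}&=-2\re\Tr V'\tilde GVA+2\re\Tr AJGV\tilde GV
+\Tr\tilde G^\dagger J\tilde GVAV,\label{K}\\
{\cal M}&=-2\re\Tr V'\tilde RVA-\Tr A'V\tilde RV-\Tr\tilde R'VAV.\label{M}
\end{align}
The combination $\tilde G^\dagger J\tilde G$ in Eq.~(\ref{K}) is the change from
retarded to advanced at the current vertex that was identified in
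Ref.~\cite{KY97}.

To subtract the two expressions, we split $G'=-GJG$ into its Hermitian and
anti-Hermitian parts:
\begin{equation}\label{der}
R'=-RJR+\tfrac14AJA,\qquad A'=-RJA-AJR .
\end{equation}
The trace of a product of two Hermitian matrices is real. Therefore
$\im\Tr JAWA=0$, so that $2\re\Tr JGWA=-\Tr WA'$ and the terms containing $W$
cancel. For the same reason $\im\Tr AJAV\tilde RV=0$. Substituting
$G=R-\frac i2A$ and using Eq.~(\ref{der}), we find that the three terms of
Eq.~(\ref{K}) exceed the corresponding terms of Eq.~(\ref{M}) by
\begin{gather*}
-\im\Tr V'\tilde AVA,\\
\im\Tr AJRV\tilde AV-\tfrac12\Tr AJAV\tilde AV,\\
-\im\Tr\tilde AJ\tilde RVAV+\tfrac12\Tr\tilde AJ\tilde AVAV,
\end{gather*}
respectively. Their sum is {\it antisymmetric} in the two energies. We can thus
shift $\epsilon\to\epsilon+\omega$ in the term with $\epsilon-\omega$, and the
two terms of the sum over $\pm$ combine with the factor $f-f_+$.

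Next we reverse the flux. Conjugation by $\Theta$ takes $R$, $A$, $J$, $V$, $V'$,
$W$ at $\phi$ into $R$, $A$, $-J$, $\pm V$, $\mp V'$, $W$ at $-\phi$, and it
replaces every trace by its complex conjugate. Each trace in question contains
one flux derivative and two drive vertices. Its real part is therefore odd in
$\phi$ and its imaginary part is even. Likewise $\re\chi$ is even and $\re\ke$
is odd. We obtain
\begin{align}
\ko-\re\ke&=\frac12\int\frac{d\epsilon}{2\pi}(f-f_+)
\Tr\left[A_+JA_+VAV-AJAVA_+V\right],\label{odd}\\
\kk-\ko&=\int\frac{d\epsilon}{2\pi}(f-f_+)
\im\Tr\left[AJRVA_+V-A_+JR_+VAV-V'A_+VA\right].\label{even}
\end{align}
These are the open-ring counterparts of the injection and shift currents of
band theory \cite{SS}. As $\Gamma\to0$, Eq.~(\ref{odd}) corresponds to the
singular term of Ref.~\cite{KV2}, with the lifetime in place of the elapsed time.

The essential property of Eq.~(\ref{odd}) is that $R$ has dropped out: {\it all
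three lines of the triangle are on shell}. Since $A\ge0$, we may define
\begin{equation}
Q=A^{1/2}JA^{1/2},\qquad v=A_+^{1/2}VA^{1/2}.
\end{equation}
The matrix $Q$ is Hermitian, and its eigenvalues are the winding numbers
mentioned above. Its nonzero eigenvalues are those of
$-iS^\dagger\partial_\phi S$, where $S$ is the scattering matrix. The relation of
this matrix to persistent currents and to dissipation is well known
\cite{AAAS,Bode}. By Eq.~(\ref{lin}),
\begin{equation}\label{mom}
\Tr Q=j,\qquad\Tr Q^2=2g,\qquad
dw=\frac{d\epsilon}{2\pi}(f-f_+)\Tr v^\dagger v .
\end{equation}
Wherever $v\ne0$, Eq.~(\ref{odd}) takes the form
\begin{equation}\label{mean}
\ko-\re\ke=\frac12\int dw\left[\frac{\Tr Q_+vv^\dagger}{\Tr vv^\dagger}
-\frac{\Tr Qv^\dagger v}{\Tr v^\dagger v}\right].
\end{equation}

The matrices $vv^\dagger$ and $v^\dagger v$ are positive and are supported on the
ranges of $A_+$ and $A$, each of dimension $N$. Hence each ratio in
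Eq.~(\ref{mean}) is a weighted mean of the eigenvalues $q_1,\dots,q_N$ of $Q_+$
or $Q$ on that range. From $\sum q_i^2=2g$ we have $|q_i|\le\sqrt{2g}$, which
proves Eq.~(\ref{main}). The Cauchy inequality for the other $N-1$ eigenvalues
gives $(j-q_i)^2\le(N-1)(2g-q_i^2)$. This is equivalent to $|q_i-j/N|\le r$,
the Laguerre-Samuelson inequality, and proves Eq.~(\ref{mainN}).

Equality occurs already in the simplest open ring \cite{B}. Take a closed chain
of at least three sites with arbitrary on-site energies and nonzero real
nearest-neighbor hoppings, whose product we call $t$. Let
$\Gamma=\gamma|1\rangle\langle1|$ and $\sin\phi\ne0$. No state is decoupled.
Indeed, such a state would vanish on site 1 and be an eigenvector of the open
chain formed by the other sites. Its two end components would be nonzero, and
their contributions to site 1 have the relative phase $\pm e^{i\phi}$ and cannot
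cancel.

For this ring
\begin{equation}
{\cal D}=\det(\epsilon-H+i\Gamma/2)
=P_0(\epsilon)-2t\cos\phi+\tfrac i2\gamma P_1(\epsilon),
\end{equation}
where $P_0$ and $P_1$ are real polynomials independent of $\phi$. The polynomial
$P_1$ is the characteristic polynomial of the open chain, so its zeros are real
and simple. The only eigenvalue of $Q$ is
\begin{equation}
q=j=-2\im\partial_\phi\ln{\cal D}
=\frac{2\gamma t\sin\phi}{|{\cal D}|^2}\,P_1(\epsilon),
\qquad |j|=\sqrt{2g}.
\end{equation}
Set $T=0$, place $\mu$ at a zero of $P_1$, and take $\omega$ smaller than the
distance to the other zeros. Then $j$ and $j_+$ have fixed and opposite signs on
$\mu-\omega<\epsilon<\mu$, which contains the support of $dw$. By
Eq.~(\ref{mean}), Eq.~(\ref{main}) is an {\it equality}, whatever the disorder.
For an AC flux, $\Tr v^\dagger v\to j^2\not\equiv0$ as $\omega\to0$, so
$\int dw>0$ at all sufficiently small $\omega$.

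For $N>1$, add $N-1$ isolated undriven sites, each with its own reservoir.
Equation (\ref{main}) is unchanged, and $r=(1-1/N)|j|$. Both sides of
Eq.~(\ref{mainN}) then equal $\frac12(1-1/N)\int dw\,(|j|+|j_+|)$. This completes
the proof of (i) and (ii).

Three remarks are in order. First, Eq.~(\ref{main}) applies to each mode in
Eq.~(\ref{Fock}). Substituting $\ko$ for $\re\ke$ thus changes the Fock current by
at most $\langle\sqrt{2g}\rangle$ times the total rate at which a classical field
with the spectrum $S_q$ would be absorbed. Second, off resonance and for
$\Gamma=\gamma\hat1\to0$, one has $\int dw=O(\gamma)$, while $\sqrt g$ is of
order $1/\gamma$ at any level that carries a current. The bound therefore allows
the finite violation at vanishing absorption found in Ref.~\cite{WD}.

Third, no such bound holds for the even part. Take two levels of width $\gamma$
joined by a hop $te^{il\phi}$ that winds $l$ times around the flux, and apply an
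AC flux. As $t\to0$ we have $g=O(t^2)$, and only the last term of
Eq.~(\ref{even}) contributes at order $t^2$. For narrow levels in resonance across
the Fermi energy, it gives $l$ charges per photon in absolute value, however
small $g$ is.

We now turn to (iii). The idea is to build a ring that a loop with two vertices
cannot encircle, although a triangle can. We use compact localized states of the
kind familiar from Aharonov-Bohm cages \cite{cage}. Take three cells $m=1,2,3$
(mod 3). Each has two sites, $|m,{\sf l}\rangle$ and $|m,{\sf r}\rangle$, at the
fractions $m/3-d/2$ and $m/3+d/2$ of the circumference, with $0<d<1/3$. Put
$|m,\pm\rangle=(|m,{\sf r}\rangle\pm|m,{\sf l}\rangle)/\sqrt2$ and
$\Gamma=\gamma\hat1$. We call the span of $|m,+\rangle$ and $|m+1,-\rangle$ the
$m$th cage, and denote the projector on it by $\Pi_m$. At zero flux let
\begin{equation}
H_0=\sum_m\Big[\epsilon_m\Pi_m
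+t_m\big(|m+1,-\rangle\langle m,+|+{\rm h.c.}\big)\Big].
\end{equation}
The eigenvectors in cage $m$ are
$|a\rangle=(|m,+\rangle+\eta_a|m+1,-\rangle)/\sqrt2$ with $\eta_a=\pm1$. Their
energies $E_a=\epsilon_m+\eta_at_m$ can be any six real numbers.

The flux multiplies a hop over a fraction $x$ of the circumference by
$e^{i\phi x}$. This gives $H(\phi)=UH_0U^\dagger$ with $U=e^{i\phi X}e^{i\phi Z}$,
where
\begin{equation}
X=\frac d2\sum_m\big(|m,+\rangle\langle m,-|+{\rm h.c.}\big),\qquad
Z=\frac16\sum_m\big(|m,-\rangle\langle m,-|-|m,+\rangle\langle m,+|\big).
\end{equation}
Here $Z$ attaches the phase $\phi/3$ to hops between cells, and $X$ is the
coordinate within a cell. The spectrum does not depend on $\phi$. In the
eigenbasis $U|a\rangle$,
\begin{equation}\label{Y}
J_{ab}=i(E_a-E_b)Y_{ab},\qquad
Y=-iU^\dagger U'=Z+\frac d2\sum_m
\big(e^{i\phi/3}|m,+\rangle\langle m,-|+{\rm h.c.}\big).
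\end{equation}
Within a cage $Y_{ab}$ is real and independent of $\phi$. For $a$ in cage $m$ and
$b$ in cage $m-1$, it equals $(d/4)\eta_be^{i\phi/3}$.

An on-site potential commutes with $X$, and so becomes
$e^{-i\phi Z}Ve^{i\phi Z}$ in this basis. Its matrix elements have the same flux
dependence as those of $Y$. Consequently, for any two vertices $V^{(1)}$ and
$V^{(2)}$, each a current or a potential, the product
$V^{(1)}_{ab}V^{(2)}_{ba}$ is independent of $\phi$. So is every loop with two
vertices. The diamagnetic term in Eq.~(\ref{chi}) is such a loop too:
differentiating $\Tr JA=0$ gives $\Tr H''A=-2\Tr JRJA$. Thus the whole linear
response, including the polarization operator at all momenta and Matsubara
frequencies, is independent of the flux. {\it Both $\ke$ and the Fock current
vanish identically.}

The triangle behaves differently. The quantity $\re J_{ab}J_{bc}J_{ca}$ is
symmetric in $a,b,c$. If two of the levels lie in the same cage, then
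$Y_{ab}Y_{bc}Y_{ca}$ is real and this quantity vanishes. For $a,b,c$ in the cages
$3,2,1$, Eq.~(\ref{Y}) gives
\begin{equation}
\re J_{ab}J_{bc}J_{ca}=(d/4)^3\,\tau_{abc}\sin\phi,\qquad
\tau_{abc}=\eta_a\eta_b\eta_c(E_a-E_b)(E_b-E_c)(E_c-E_a).
\end{equation}
We extend $\tau$ symmetrically, and set it to zero on the other triples. Let
$A_\alpha(\epsilon)=\gamma/[(\epsilon-E_\alpha)^2+\gamma^2/4]$ and
$A_\alpha^+=A_\alpha(\epsilon+\omega)$. For an AC flux, Eq.~(\ref{odd}) yields
\begin{equation}\label{k}
\ko=(d/4)^3\,k(\omega)\sin\phi,\qquad
k=\frac12\int\frac{d\epsilon}{2\pi}(f-f_+)\sum_{\alpha\beta\lambda}
\tau_{\alpha\beta\lambda}
\left[A_\alpha^+A_\beta^+A_\lambda-A_\alpha A_\beta A_\lambda^+\right].
\end{equation}
Changing the sign of $t_1$ is gauge equivalent to $\phi\to\phi+\pi$. It leaves
the linear response unchanged and reverses $\ko$. This gives the two rings of
(iii), once we know that $k\not\equiv0$.

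We show more, namely that $k$ can be concentrated at any chosen frequency $\nu$.
Let $\omega_1/2\le\nu\le2\omega_2$ and $\Lambda=4\omega_2$. In cages 3 and 2, place
the levels with $\eta=1$ at $E_a=\mu-\nu/2$ and $E_b=\mu+\nu/2$, and those with
$\eta=-1$ at $\mu-2\Lambda$ and $\mu+2\Lambda$. In cage 1 take
$E_c=\mu+\eta_c\Lambda$. All pairs of levels other than $a,b$ are then at least
$3\omega_2$ apart.

Each term of Eq.~(\ref{k}) is a product of three Lorentzians in $\epsilon$.
Suppose that their centers are at least $\omega_1/2$ apart. Then at every
$\epsilon$ two of them are $O(\gamma)$, and the integral is $O(\gamma^2)$. For
$\omega$ in the window, this applies to all terms except those containing
$A_aA_b^+$. Therefore, uniformly in $\omega$ and $\nu$,
\begin{equation}\label{k2}
k(\omega;\nu)=\int\frac{d\epsilon}{2\pi}(f-f_+)\,A_aA_b^+
\sum_c\tau_{abc}\,(A_c^+-A_c)+O(\gamma^2).
\end{equation}
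The centers of $A_c$ and $A_c^+$ lie at least $2\omega_2$ from those of $A_a$ and
$A_b^+$. The intervals of radius $\omega_2$ around them thus contribute
$O(\gamma^2)$ as well. Outside these intervals $(A_c^+-A_c)/\gamma$ tends
uniformly to $(\epsilon+\omega-E_c)^{-2}-(\epsilon-E_c)^{-2}$. At the resonance,
$\epsilon=E_a$ and $\epsilon+\omega=E_b$, we have $f-f_+=\tanh(\nu/4T)$ and
\begin{equation}
\sum_c\tau_{abc}\left[\frac1{(E_b-E_c)^2}-\frac1{(E_a-E_c)^2}\right]
=\frac{4\nu^2\Lambda}{\Lambda^2-\nu^2/4}.
\end{equation}

Now let $\psi$ be any continuous function on the window, extended continuously
with support inside $(\omega_1/2,2\omega_2)$. We integrate Eq.~(\ref{k2}) over
$\nu$ and pass from $(\epsilon,\nu)$ to $x=\epsilon-E_a$ and
$y=\epsilon+\omega-E_b$. The Jacobian is one, and $\nu=\omega+x-y$. In these
variables $A_aA_b^+/(2\pi)^2$ is a positive approximation to $\delta(x)\delta(y)$.
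After division by $\gamma$, the remaining factor is bounded, and it is continuous
at $x=y=0$ uniformly in $\omega$. This holds also at $T=0$, because $E_a$ and
$E_b$ stay away from $\mu$. Hence, uniformly in the window,
\begin{equation}\label{delta}
\lim_{\gamma\to0}\int d\nu\,\frac{\psi(\nu)}{\gamma B(\nu)}\,k(\omega;\nu)
=\psi(\omega),\qquad
B(\nu)=\frac{8\pi\nu^2\Lambda}{\Lambda^2-\nu^2/4}\tanh\frac\nu{4T}>0 .
\end{equation}
In particular, $k\not\equiv0$ for small $\gamma$.

At fixed $\gamma$ the integrand of Eq.~(\ref{delta}) is jointly continuous, so
Riemann sums approximate the integral uniformly. Thus $\psi$ is a uniform limit
of finite real combinations of the functions $k(\omega;\nu)$. Every such
combination is realized by an array. The currents of separate rings add, the
magnitude of a coefficient is set by $d$ and by the number of copies, and its
sign is set by the sign of $t_1$.

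A ring wound $l$ times around the flux has the Hamiltonian $H(l\phi)$, and
contributes $l^3(d/4)^3k\sin l\phi$. By Fej\'er's theorem, $h$ is a uniform limit
of finite sums $\sum_l\psi_l(\omega)\sin l\phi$, so it too is approximated by
arrays. Finally, we pair each ring with its mirror image $H(-\phi)$. This doubles
the odd part of $\kk$ and cancels the even part. Statement (iii) is proved.

It follows that no function of linear response data, however complete, gives the
nonlinear conductance of every ring. Conversely, suppose that some functional of
$\ko$ on a finite window gave the Fock current of every sample, and that it were
continuous in the uniform norm. By (iii) it would vanish on a dense set, and hence
identically. This rules out Eq.~(\ref{KV}) together with all its continuous
modifications, including those that are nonlocal in frequency or nonlinear.

A relation can still exist within a special ensemble, and the averaged diffusive
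ring is an example. Here we use the approximation of Refs.~\cite{KY97,KY93}, the
leading order in $1/g$ at frequencies below the elastic scattering rate. The
flux-dependent part of the mean current is then the cooperon contribution of
Ref.~\cite{AAK}, in the form given by Eqs.~(9) and (10) of Ref.~\cite{KA}. For
spinless electrons with a dephasing rate $\gamma>0$,
\begin{equation}\label{coop}
\overline I(t)=\frac{E_c}\pi\int_0^\infty ds\,e^{-\gamma s}\,\dot u(t-s)\sum_m
\exp\Big\{-E_c\int_{t-s}^tdt_1\,[2\pi m-2\phi-u(t_1)-u(2t-s-t_1)]^2\Big\}.
\end{equation}
Let $p(s)=e^{-\gamma s}\sum_me^{-E_cs(2\pi m-2\phi)^2}$. To first order, the drive
in the exponent only shifts $\phi$ by the mean of $u$ over $(t-s,t)$. Hence, to
second order,
\begin{equation}
\overline I(t)=\frac{E_c}\pi\int_0^\infty ds\,\dot u(t-s)
\Big[p(s)+\frac{\partial_\phi p(s)}s\int_{t-s}^tdt_1\,u(t_1)\Big].
\end{equation}

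The first term is $-\overline\chi u$. In the second, the time average of
$\dot u(t-s)u(t-s+x)$ is $2u_0^2\omega\sin\omega x$. We obtain
\begin{equation}\label{avg}
\overline{\kk}=\frac{2E_c}\pi\int_0^\infty ds\,\partial_\phi p\;
\frac{1-\cos\omega s}s,\qquad
\re\overline{\ke}=\frac{E_c\,\omega}\pi\int_0^\infty ds\,\partial_\phi p\;
\sin\omega s .
\end{equation}
Each of these averages is known separately \cite{KY93,KV,KA}. Written in this
form, they show that
$\re\overline{\ke}=\frac12\omega\,\partial_\omega\overline{\kk}$, that is,
\begin{equation}\label{diff}
\re\overline{\sigma}_{eq}=\overline{\sigma}_{kin}
+\frac\omega2\,\frac{\partial\overline{\sigma}_{kin}}{\partial\omega}.
\end{equation}
The last term is what Eq.~(\ref{KV}) lacks in the diffusive ring. The right-hand
side annihilates $\omega^{-2}$, which explains how the power-law tail of one
coefficient coexists with the exponential decay of the other.

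To summarize, the flux-odd rectified current of a ring departs from the
equilibrium formula by at most $\langle\sqrt{2g}\rangle$ charges per absorbed
photon, and this limit is reached in a one-dimensional ring with a single
contact. With one escape channel the departure is fixed by the persistent current
and the absorption. In general it is not fixed by any linear response data, and
the rectified current in a finite frequency window does not continuously
determine the Fock current. Statements (i)--(iii) involve no expansion in the
disorder or in the coupling to the reservoirs, whereas Eq.~(\ref{diff}) is derived
only at leading order in $1/g$. Like the two coefficients themselves, all the
results refer to independent electrons and to second order in the field. We have
not determined what remains of the bound under strong driving or inelastic
scattering.

\end{document}
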